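# Optimal e-values for equivalence testing without total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koobs and Koning (2026) show that a utility-optimal e-value for equivalence is a function of a likelihood ratio against a mixture of the two margins. They assume that the model is strictly totally positive of order 3 (STP$_3$) and that the utility is smooth and grows at most logarithmically. We replace STP$_3$ by a weaker condition that needs no order on the sample space: every linear combination of three likelihood functions changes sign at most twice. Under this condition, the null hypothesis reduces to its two margins for all concave utilities simultaneously. For continuous models with positive densities, the condition is also necessary if the reduction is to survive sample selection. Finally, we treat a Gaussian mean with unknown variance. Against a centered point alternative, a two-point boundary mixture is log-optimal if and only if the margin is at least $\delta_0\approx1.34$ standard errors.

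## 1 Introduction

An equivalence study seeks evidence that an effect $\mu$ lies between two margins $\Delta^-<\Delta^+$. An e-value for this problem must have mean at most one at every $\mu$ outside $(\Delta^-,\Delta^+)$, so optimizing it usually involves infinitely many constraints.

Koobs and Koning (2026, Theorem 4) show that only the two constraints at the margins matter. They obtain the optimal e-value

$$
(U')^{-1}\!\left(\lambda\,\frac{c\,p_{\Delta^-}+(1-c)\,p_{\Delta^+}}{q}\right), \tag{1}
$$

where $q$ is the density of the alternative and $U$ is the utility. They require an STP$_3$ model on the real line and a strictly concave, continuously differentiable utility for which $zU'(z)$ is bounded. They also show that a monotone likelihood ratio is not enough.

This leaves a basic question: which property of the model makes the margins sufficient?

### 1.1 Technical contributions

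We answer this question with the *three-point property* of Definition 1, and prove three theorems.

- **Sufficiency (Theorem 1).** Under the three-point property, every e-value that is valid at the margins can be replaced by one that is valid on the whole null and at least as good for every concave utility. This removes strict positivity, the ordering of the data, common support, and all smoothness and growth conditions on $U$ from the reduction. Existence of an optimizer under total positivity needs only $U(z)/z\to0$, provided that the two boundary distributions overlap.
- **Necessity (Theorem 2).** STP$_3$ is preserved when the data are observed subject to selection. For continuous positive models, the three-point property is the weakest assumption with this stability that yields the reduction.
- **Unknown variance (Theorem 3).** For the $t$-test on the mean scale, Koobs and Koning use a minimum of two one-sided e-values, the TOST-E. We find the log-optimal e-value against a centered point alternative above a threshold, and show that the threshold is sharp.

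### 1.2 Relationship to literature

Most powerful equivalence tests go back to Lehmann (1959) for exponential families. Karlin (1968) and Brown, Johnstone and MacGibbon (1981) develop the sign-change arguments behind their extension to totally positive models. Our condition is a form of the weak Chebyshev property of approximation theory (Jones and Karlovitz, 1970). Our converse is in the spirit of Pfanzagl (1962), who derives monotone likelihood ratios from the existence of optimal one-sided tests.

For a general null, log-optimal e-values are described by Grünwald, de Heide and Koolen (2024) and by Larsson, Ramdas and Ruf (2025). Koning (2024) proves existence and a likelihood-ratio form for general utilities. Those results leave the denominator implicit, and our task is to locate it. Saha and Ramdas (2026) treat general utilities when one least favorable pair serves all likelihood ratio tests. In our setting the boundary weights may depend on the utility.

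With unknown variance, Lehmann and Stein (1948) find least favorable distributions for one-sided tests. Grünwald et al. (2024b) give conditions under which the denominator is a single member of an exponential family. Brown, Hwang and Munk (1997) construct an unbiased equivalence test. We know of no earlier log-optimal e-value for the two-sided null on the mean scale.

## 2 Background: e-values and utilities

An *e-value* is a measurable map $\varepsilon:\mathcal X\to[0,\infty]$. It is *valid* for a hypothesis if its mean is at most one under each distribution in that hypothesis.

A *utility* is a non-decreasing concave function $U:(0,\infty)\to\mathbb R$, extended to $[0,\infty]$ by continuity. Examples are $\log z$, the powers $z^\gamma$ with $0<\gamma\le1$, and the Neyman–Pearson utility $z\wedge1/\alpha$. We write $\partial U(z)$ for the set of supergradients at $z$, with $\partial U(\infty)=\{0\}$. An expected utility is $-\infty$ if its negative part is not integrable.

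## 3 Optimal e-values under the three-point property

### 3.1 Setup

Let $(P_\mu)_{\mu\in\mathcal M}$, $\mathcal M\subseteq\mathbb R$, have jointly measurable densities $p_\mu(x)\ge0$ with respect to a $\sigma$-finite measure $\nu$ on an arbitrary measurable space $\mathcal X$. Fix $\Delta^-<\Delta^+$ in $\mathcal M$ and consider

$$H_0=\{P_\mu:\mu\le\Delta^-\text{ or }\mu\ge\Delta^+\}.$$

The alternative $Q$ has density $q=\int p_\mu\,w(d\mu)$, where $w$ is a probability on $\mathcal M\cap(\Delta^-,\Delta^+)$. We discard the null set on which $q=\infty$. We write $p_\pm$ and $\mathbb E^\pm$ for the densities and expectations at the margins, and $p_c=cp_-+(1-c)p_+$.

Let $\mathcal E$ contain the e-values valid for $H_0$, and $\mathcal E_\partial\supseteq\mathcal E$ those valid at the two margins. Without loss, all e-values are taken to vanish on $\{q=0\}$.

**Definition 1 (Three-point property).** The model has the *three-point property* if, for all $x_1,x_2,x_3\in\mathcal X$ and $b\in\mathbb R^3$, the function

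$$\mu\mapsto\sum_{i=1}^3b_i\,p_\mu(x_i)$$

does not take strictly alternating signs at four increasing values of $\mu$.

**Example 1 (Total positivity).** A model on an ordered sample space is TP$_r$ if all minors of $(\mu,x)\mapsto p_\mu(x)$ of order at most $r$ are non-negative, and STP$_r$ if they are positive. Multiplying a vector by a matrix with non-negative minors cannot increase its number of sign changes (Schoenberg, 1930). Hence TP$_3$ implies the three-point property. This covers the Laplace location, uniform scale and hypergeometric families, which are not STP$_3$.

**Example 2 (No order).** Let $p_\mu=(1-\mu)^2f_0+2\mu(1-\mu)f_1+\mu^2f_2$ for arbitrary densities $f_j$, as for a noisy measurement of a Hardy–Weinberg genotype. Every combination of likelihoods is quadratic in $\mu$, so the property holds. There need not be a monotone likelihood ratio in any ordering of the outcomes.

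### 3.2 Utility-optimal e-values

We say that $\varepsilon\in\mathcal E_\partial$ has *boundary form* for $U$ if there are $\lambda_-,\lambda_+\ge0$ with

$$
R:=\frac{\lambda_-p_-+\lambda_+p_+}{q}\in\partial U(\varepsilon)\quad Q\text{-a.s.},\qquad \lambda_\pm\big(1-\mathbb E^\pm[\varepsilon]\big)=0. \tag{2}
$$

This extends (1) to utilities with kinks or linear pieces.

**Theorem 1.** *Assume the three-point property.*

*(a) For every $\varepsilon\in\mathcal E_\partial$ there is an $\varepsilon^*\in\mathcal E$ such that*

$$\mathbb E^Q[U(\varepsilon^*)]\ge\mathbb E^Q[U(\varepsilon)]\quad\text{for every utility }U.$$

*In particular, the optimal value $v(U)$ is the same over $\mathcal E$ and over $\mathcal E_\partial$.*

*(b) If $v(U)<\infty$, then $\varepsilon\in\mathcal E$ is optimal if and only if it has boundary form. If $U$ is strictly concave, every $\varepsilon\in\mathcal E_\partial$ of boundary form belongs to $\mathcal E$.*

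*(c) An optimizer exists, and $v(U)<\infty$, if $U$ is bounded above. The same holds if $U(z)/z\to0$ as $z\to\infty$ and $q\le K(p_-+p_+)$ for some constant $K$. Such a $K$ exists in every TP$_2$ model in which $p_-$ and $p_+$ are both positive at some point.*

The first corollary recovers Theorem 4 of Koobs and Koning without the bound on $zU'(z)$. It therefore includes the power utilities with $0<\gamma<1$.

**Corollary 1.** *Let the model be STP$_3$, and let $U$ be strictly concave and differentiable with $U'(\infty)=0$. Then (1) is optimal for some $c\in(0,1)$ and $\lambda>0$, where $(U')^{-1}$ is taken to be zero on $[U'(0),\infty)$.*

**Corollary 2 (Log-optimal e-value).** *Assume the three-point property and a common support. Then $\varepsilon_c=q/p_c$ is valid for $H_0$ for some $c\in[0,1]$. It is log-optimal, in the sense that $\mathbb E^Q[\varepsilon/\varepsilon_c]\le1$ for all $\varepsilon\in\mathcal E$.*

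**Remark 1 (Linear utility).** Sublinear growth cannot be dropped from (c). Take $U(z)=z$ and $P_\mu=\mathcal N(\mu,1)$, with margins $\pm\Delta$ and $Q=P_0$. Then $v(U)<\infty$, and (2) forces $\varepsilon$ to vanish off the finite set $\{R=1\}$. So no optimizer exists.

### 3.3 Comments on the proof of Theorem 1

Koobs and Koning show that (1) is unimodal in the data and then apply variation diminishing. Without an order on $\mathcal X$ this route is closed. We instead prove the following statement directly.

**Proposition 1.** *Assume the three-point property and let $U$ be strictly concave. If $\varepsilon\in\mathcal E_\partial$ has boundary form, then it is valid for $H_0$.*

A violation of validity at a null value $\theta$ concerns only three means: those at $\Delta^-$, $\Delta^+$ and $\theta$. By Carathéodory's theorem, these can be reproduced with three sample points. The form (2) then determines the sign of a fourth mean, under $Q$, and this produces a forbidden third sign change. Separation and compactness extend the result to all utilities. Appendix A gives the details.

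## 4 Is the three-point property necessary?

A *selection rule* is a measurable $s:\mathcal X\to[0,1]$ that is not $\nu$-a.e. zero. An outcome $x$ is reported with probability $s(x)$, so the reported data have density

$$p^s_\mu=\frac{s\,p_\mu}{\int s\,p_\mu\,d\nu}.$$

Truncation and publication bias are examples. Both STP$_3$ (on $\{s>0\}$) and the three-point property pass to the selected model.

**Theorem 2.** *Let $\mathcal M$ be an interval, and let $\mu\mapsto p_\mu(x)$ be positive and continuous for every $x$. The following are equivalent.*

1. *After removing a $\nu$-null set, the model has the three-point property.*
2. *The conclusion of Theorem 1(a) holds in every selected model, for all margins and mixture alternatives.*
3. *In every selected model, for all margins and every point alternative between them, some ratio $q/p_c$ is valid for $H_0$.*

Thus the reduction for log-utility and point alternatives already implies the reduction for all utilities and all mixtures. It is natural to ask whether selection can be omitted from Theorem 2. It cannot.

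**Proposition 2.** *There is a positive, continuous model on four outcomes that lacks the three-point property, but satisfies the conclusion of Theorem 1(a) for all margins and mixture alternatives.*

Both results are proven in Appendix B.

## 5 The $t$-test on the mean scale

Let $X_1,\dots,X_n$ be i.i.d. $\mathcal N(\mu,\sigma^2)$, $n\ge2$, with joint density $p_{\mu,\sigma}$. Consider

$$H_0:\ |\mu|\ge\Delta,\ \sigma>0,\qquad\text{against}\qquad q=p_{0,\sigma_1},$$

where $\Delta>0$ and $\sigma_1$ is a planning value for the standard deviation. The boundary of this null consists of two half-lines, so Theorem 1 does not apply.

Put $\delta=\sqrt n\,\Delta/\sigma_1$ and $m(\kappa)=\mathbb E[\operatorname{sech}^2(\kappa Z)]$, where $Z$ is standard normal. The function $m$ decreases strictly from 1 to 0. Define $\delta_0$ by $m(\delta_0)=1/2$. Numerically, $\delta_0\approx1.34$.

**Theorem 3.** *(a) If $\delta\ge\delta_0$, the equation*

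$$
nr=\delta^2\left(1-\frac{2}{1+r}\,m\!\left(\frac{\delta}{1+r}\right)\right) \tag{3}
$$

*has a unique solution $r\ge0$. With $\tau^2=(1+r)\sigma_1^2$, the e-value*

$$
\varepsilon^*=\frac{q}{\frac12p_{-\Delta,\tau}+\frac12p_{\Delta,\tau}}
=\frac{(1+r)^{n/2}\exp\!\big\{\big(n\Delta^2-r\sum_iX_i^2\big)/(2\tau^2)\big\}}{\cosh(n\Delta\bar X/\tau^2)} \tag{4}
$$

*is valid for $H_0$ and log-optimal against $Q$.*

*(b) If $\delta<\delta_0$, no ratio $q/\{cp_{-\Delta,\tau_1}+(1-c)p_{\Delta,\tau_2}\}$ with $c\in[0,1]$ and $\tau_1,\tau_2>0$ is valid for $H_0$.*

The proof is in Appendix C. The threshold does not depend on $n$, and it is mild. Even with known variance, two one-sided 5% tests cannot establish equivalence unless $\delta$ exceeds about $1.645$.

**Remark 2 (Comparison with the TOST-E).** Validity of (4) holds at every $\sigma$, whether or not the planning value is correct. Since the TOST-E is valid for the same null, its expected logarithm under $Q$ is no larger than that of (4). On the other hand, the TOST-E can be built from $t$-statistics without a planning variance.

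## 6 Discussion

For one-parameter models, the reduction to the margins can be checked on three outcomes at a time. Total positivity is one way to pass this check. Theorem 2 shows that, among continuous positive models, no weaker condition survives selection.

The picture with unknown variance is less complete. Theorem 3 covers log-utility and a centered point alternative. We have not determined the optimizer below the threshold, for off-center alternatives, or for other utilities.

## A Proofs for Section 3

We use two standard facts.

**(F1)** The integral of an integrable $\mathbb R^3$-valued function lies in the convex cone generated by its values outside any given null set (Richter, 1957). If it is non-zero, Carathéodory's theorem writes it as a positive combination of linearly independent values.

**(F2)** For finite non-negative random variables $\varepsilon_j$, there are convex combinations $\tilde\varepsilon_j$ of $\varepsilon_j,\varepsilon_{j+1},\dots$ that converge a.s. in $[0,\infty]$ (Delbaen and Schachermayer, 1994, Lemma A1.1).

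We apply (F2) under $Q$. Our e-values vanish on $\{q=0\}$, so Fatou's lemma shows that the limit inherits their validity.

### A.1 The problem with two constraints

The next lemma is standard Lagrangian duality; compare Koning (2024).

**Lemma 1.** *Suppose the optimal value $v$ over $\mathcal E_\partial$ is finite. Then $\varepsilon\in\mathcal E_\partial$ is optimal over $\mathcal E_\partial$ if and only if it has boundary form.*

*Proof.* Assume (2). For $\varepsilon'\in\mathcal E_\partial$ we have $U(\varepsilon')\le U(\varepsilon)+R\varepsilon'-R\varepsilon$ and

$$\mathbb E^Q[R\varepsilon']\le\lambda_-+\lambda_+=\mathbb E^Q[R\varepsilon].$$

So $\varepsilon$ is optimal.

For the converse, let $\varphi(y_-,y_+)$ be the optimal value under the constraints $\mathbb E^\pm[\varepsilon']\le y_\pm$. On $(0,\infty)^2$ it is concave, non-decreasing and larger than $-\infty$. It is finite at $(1,1)$, so it has a supergradient $(\lambda_-,\lambda_+)\ge0$ there. Hence

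$$\mathbb E^Q[U(\varepsilon')]-\lambda_-(\mathbb E^-[\varepsilon']-1)-\lambda_+(\mathbb E^+[\varepsilon']-1)\le v$$

whenever both boundary means are finite. An optimizer $\varepsilon$ must therefore give equality and satisfy the second condition in (2).

Now replace $\varepsilon$ by a rational constant $z>0$ on an arbitrary measurable subset of $\{q>0\}$. The display shows that $U(z)-Rz\le U(\varepsilon)-R\varepsilon$ holds $Q$-a.s. for all such $z$. On $\{\varepsilon=\infty\}$ we have $R=0$ a.s., because $\mathbb E^Q[R\varepsilon]<\infty$. This gives the first condition in (2). ∎

### A.2 Proof of Theorem 1(c)

The argument applies to both $\mathcal E$ and $\mathcal E_\partial$. Take a maximizing sequence, truncated so that each term is finite. By concavity, the combinations $\tilde\varepsilon_j$ from (F2) are also maximizing. Let $\varepsilon$ be their limit. If $U$ is bounded above, the reverse Fatou lemma shows that $\varepsilon$ is optimal.

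In the second case, every feasible e-value has $Q$-mean at most $2K$. For each $\eta>0$, the function $U(z)-\eta z$ is bounded above. Thus $v<\infty$, and the reverse Fatou lemma gives

$$v\le\limsup_j\mathbb E^Q[U(\tilde\varepsilon_j)-\eta\tilde\varepsilon_j]+2K\eta\le\mathbb E^Q[U(\varepsilon)]+2K\eta.$$

Letting $\eta\downarrow0$ shows that $\varepsilon$ is optimal.

Finally, assume TP$_2$ and $p_\pm(x_0)>0$. Integrating the $2\times2$ minors against $w$ gives $q(x)\le p_-(x)q(x_0)/p_-(x_0)$ for $x\le x_0$, and $q(x)\le p_+(x)q(x_0)/p_+(x_0)$ for $x\ge x_0$. ∎

### A.3 Proof of Proposition 1

Choose $u\in\partial U(1)$. Strict concavity gives $u>0$. Put

$$h=\varepsilon-1,\qquad g=uq-\lambda_-p_--\lambda_+p_+.$$

By (2) and strict concavity, outside a $\nu$-null set,

$$h>0\ \Rightarrow\ g>0,\qquad h<0\ \Rightarrow\ g\le0. \tag{5}$$

This includes the set $\{q=0\}$, where $h=-1$ and $g\le0$.

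Suppose that $\mathbb E^\theta[\varepsilon]>1$ for some null value $\theta$. We construct $f(\mu)=\sum_{i=1}^kb_ip_\mu(x_i)$ such that

$$f(\Delta^\pm)\le0,\qquad f(\theta)>0,\qquad\int f\,dw>0,\qquad k+j\le3, \tag{6}$$

where $j$ counts the margins whose density vanishes at all the $x_i$.

If $P_\theta(\varepsilon=\infty)>0$, there is a point with $q>0$, $p_\theta>0$ and $p_-=p_+=0$. This single point, with $b_1=1$, gives (6).

Otherwise the set $\{\varepsilon=\infty\}$ is null under $P_\theta$ and under both margins, and we discard it. Choose $B>0$ with $\mathbb E^\theta[h\wedge B]>0$. Apply (F1) to

$$V=\big(hp_-,\ hp_+,\ (h\wedge B)p_\theta\big).$$

This gives $\int V\,d\nu=\sum_{i=1}^k\rho_iV(x_i)$, with $\rho_i>0$, linearly independent $V(x_i)$, and (5) valid at each $x_i$. Independence implies $k\le3-j$.

Set $b_i=\rho_ih(x_i)$. Then $f(\Delta^\pm)=\mathbb E^\pm[\varepsilon]-1\le0$ and $f(\theta)\ge\mathbb E^\theta[h\wedge B]>0$. In particular some $b_i$ is positive. By (5) and the second condition in (2),

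$$u\int f\,dw=\sum_ib_ig(x_i)+\lambda_-f(\Delta^-)+\lambda_+f(\Delta^+)=\sum_ib_ig(x_i)>0.$$

This proves (6).

Pick $\mu_0\in(\Delta^-,\Delta^+)$ with $f(\mu_0)>0$. For each margin, pick a point where its density is positive, among the $x_i$ if possible. Subtract a small positive multiple of the likelihoods at these points from $f$. The result involves at most $k+j\le3$ points. It is negative at both margins and positive at $\mu_0$ and $\theta$. Since $\theta\notin[\Delta^-,\Delta^+]$, this contradicts the three-point property. ∎

### A.4 Proof of Theorem 1(a) and (b)

Let $U_0$ be a bounded utility and $\eta>0$. The utility $U_0(z)+\eta z/(1+z)$ is bounded and strictly concave. It has an optimizer over $\mathcal E_\partial$ by A.2, and this optimizer lies in $\mathcal E$ by Lemma 1 and Proposition 1. Letting $\eta\downarrow0$ gives

$$\sup_{\mathcal E}\mathbb E^Q[U_0]=\sup_{\mathcal E_\partial}\mathbb E^Q[U_0]. \tag{7}$$

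Fix $\varepsilon\in\mathcal E_\partial$ and enumerate the positive rationals as $k_1,k_2,\dots$. For each $j$, the set

$$\big\{y\in\mathbb R^j:\text{ some }\varepsilon'\in\mathcal E\text{ has }\mathbb E^Q[\varepsilon'\wedge k_i]\ge y_i\text{ for all }i\le j\big\}$$

is convex and closed under decreasing coordinates. Its closure contains $(\mathbb E^Q[\varepsilon\wedge k_i])_{i\le j}$. Otherwise, a separating hyperplane would give weights $a_i\ge0$ for which $U_0(z)=\sum_ia_i(z\wedge k_i)$ violates (7).

So there are bounded $\varepsilon_j\in\mathcal E$ with $\mathbb E^Q[\varepsilon_j\wedge k_i]\ge\mathbb E^Q[\varepsilon\wedge k_i]-1/j$ for $i\le j$. By (F2), concavity and bounded convergence, some $\varepsilon^*\in\mathcal E$ satisfies $\mathbb E^Q[\varepsilon^*\wedge k]\ge\mathbb E^Q[\varepsilon\wedge k]$ for all rational $k>0$, and hence for all $k>0$.

A utility that is bounded above can be written as $U(z)=U(\infty)-\int(k-z)_+\,\rho(dk)$, with the positive measure $\rho=-U''$. Tonelli's theorem gives (a) for such utilities. For general $U$, apply this to $U\wedge B$ and let $B\to\infty$.

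By (a), an optimizer over $\mathcal E$ is also an optimizer over $\mathcal E_\partial$. Part (b) now follows from Lemma 1 and Proposition 1. ∎

### A.5 Proofs of the corollaries

*Corollary 1.* We may assume that the observation is not a.s. constant. By Theorem 1, an optimizer $\varepsilon$ exists and satisfies (2). It remains to show $\lambda_\pm>0$. They cannot both vanish, since that would force $\varepsilon=\infty$.

Suppose $\lambda_-=0<\lambda_+$. Then $\mathbb E^+[\varepsilon]=1$ and $R$ is strictly increasing in $x$. So $\varepsilon$ is non-increasing. It is not constant, since $\varepsilon=1$ would force $R=U'(1)$ a.s. The strict monotone likelihood ratio gives $\mathbb E^-[\varepsilon]>\mathbb E^+[\varepsilon]=1$, a contradiction. The other case is symmetric. ∎

*Corollary 2.* On $(0,1)$, the function

$$D(c)=\mathbb E^-[\varepsilon_c]-\mathbb E^+[\varepsilon_c]=\mathbb E^Q[(p_--p_+)/p_c]$$

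is continuous and non-increasing. Its endpoint values are its limits, by monotone convergence. Choose a zero of $D$ if there is one. Otherwise choose $c=0$ if $D<0$, and $c=1$ if $D>0$.

Since $c\,\mathbb E^-[\varepsilon_c]+(1-c)\mathbb E^+[\varepsilon_c]=1$, we have $\varepsilon_c\in\mathcal E_\partial$, and (2) holds for $U=\log$ with multipliers $(c,1-c)$. Proposition 1 gives validity. Finally, $\mathbb E^Q[\varepsilon/\varepsilon_c]=\int\varepsilon p_c\,d\nu\le1$ for every $\varepsilon\in\mathcal E_\partial$. ∎

## B Proofs for Section 4

### B.1 Proof of Theorem 2

Statement 1 passes to selected models, so it implies 2 and 3 by Theorem 1 and Corollary 2. We show that 2 and 3 both fail if 1 fails.

**Step 1: three typical points.** The map $x\mapsto p_\cdot(x)$ is measurable into $C(\mathcal M)$, which is separable and metrizable under locally uniform convergence. Let $\mathcal X_0$ be the preimage of the support of the image of $\nu$. Its complement is null, so the three-point property fails at some $x_1,x_2,x_3\in\mathcal X_0$.

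Put $\pi_\mu(i)=p_\mu(x_i)/\sum_lp_\mu(x_l)$. For some $b\in\mathbb R^3$, the continuous function $f(\mu)=b\cdot\pi_\mu$ has signs $-,+,-,+$ at $\mu_1<\mu_2<\mu_3<\mu_4$. Let $(y,y')$ be the component of $\{f>0\}$ that contains $\mu_2$. Then $f(y)=f(y')=0$ and $y'<\mu_3$.

**Step 2: failure on three outcomes.** We find margins, an alternative $\mu$ and a null value $\theta$ such that, with $\pi_c=c\pi_{\Delta^-}+(1-c)\pi_{\Delta^+}$,

$$\max_{\xi\in\{\Delta^-,\Delta^+,\theta\}}\ \sum_i\pi_\xi(i)\,\frac{\pi_\mu(i)}{\pi_c(i)}>1\qquad\text{for all }c\in[0,1]. \tag{8}$$

If $\pi_y=\pi_{y'}$, take margins $\mu_2,\mu_4$, alternative $\mu=y'$ and $\theta=y$. We have $\pi_\mu\ne\pi_c$, because $b\cdot\pi_\mu=0<b\cdot\pi_c$. The sum at $\xi=\theta$ is then $\sum_i\pi_\mu(i)^2/\pi_c(i)>1$.

If $\pi_y\ne\pi_{y'}$, take margins $y,y'$ and $\theta=\mu_4$. Write $\bar\pi=(\pi_y+\pi_{y'})/2$. The function

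$$\mu\mapsto\sum_i\pi_\mu(i)\,\frac{\pi_y(i)-\pi_{y'}(i)}{\bar\pi(i)}$$

is positive at $y$ and negative at $y'$. Let $\mu\in(y,y')$ be a zero. Then $e=\pi_\mu/\bar\pi$ has mean one at both margins.

So $e-1$ and $b$ are both orthogonal to the independent vectors $\pi_y,\pi_{y'}$, which gives $e-1=tb$ for some $t$. Since $f(\mu)>0$, we have $\pi_\mu\ne\bar\pi$, so $tf(\mu)=\sum_i\pi_\mu(i)^2/\bar\pi(i)-1>0$. Thus $t>0$, and the mean of $e$ at $\theta$ is $1+tf(\theta)>1$. This is (8) for $c=1/2$.

For $c\ne1/2$, the ratio $\pi_c/\bar\pi$ is non-constant and has mean $\sum_i\pi_c(i)e(i)=1$ under $\pi_\mu$. By Jensen's inequality, $\sum_i\pi_\mu(i)\bar\pi(i)/\pi_c(i)>1$. This is the average of the two boundary sums, so (8) holds again.

**Step 3: selection.** Let $\eta>0$. Since $x_i\in\mathcal X_0$, there is a set $B_i$ with $0<\nu(B_i)<\infty$ on which $|p_\xi(x)/p_\xi(x_i)-1|<\eta$ for the four values $\xi\in\{\Delta^-,\mu,\Delta^+,\theta\}$. Take $s$ proportional to $\sum_i\mathbb 1_{B_i}/\nu(B_i)$.

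As $\eta\downarrow0$, the means of $q/p_c$ in the selected model converge to the sums in (8), uniformly in $c$. The maximum in (8) is continuous in $c$, so it is bounded away from one. For small $\eta$, no $q/p_c$ is valid, and 3 fails.

In this selected model, $q/p_c$ is bounded and bounded away from zero on the common support. By Lemma 1 and the calibration in the proof of Corollary 2, one such ratio maximizes the expected logarithm over $\mathcal E_\partial$. Strict concavity makes it the unique maximizer. It is invalid, so 2 fails too. ∎

### B.2 Proof of Proposition 2

Let $\mathcal M=[-1,1]$, $\gamma=1/200$ and $p_\mu(i)=1/4+\phi_i(\mu)/8$, where

$$\phi_1=\mu,\qquad\phi_2=\mu^2,\qquad\phi_{3},\phi_4=-\tfrac12(\mu+\mu^2)\pm\gamma(\mu^3-\mu/2).$$

The difference $p_\mu(3)-p_\mu(4)$ changes sign three times, so the three-point property fails. By A.4, it suffices to show that the optimizer $\varepsilon$ over $\mathcal E_\partial$ of a bounded, strictly concave utility is valid. By Lemma 1, $\varepsilon$ is a non-decreasing function of $L=q/p_c$ for some $c$.

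We first show that $L(1)$ and $L(2)$ cannot both lie strictly between $L(3)$ and $L(4)$. Let $\zeta$ be $w$ minus the measure with masses $c$ and $1-c$ at the margins. Put $u_i=\int\phi_i\,d\zeta$ and $M=\max(|u_1|,|u_2|)$, so that $L(i)-1=u_i/(8p_c(i))$.

The polynomial $\chi(\mu)=(\mu-\Delta^-)(\mu-\Delta^+)$ vanishes at the margins and is negative between them. Hence $\int|\chi|\,dw=|\int\chi\,d\zeta|\le3M$. Also, $\mu^3$ equals $(\mu+\Delta^-+\Delta^+)\chi(\mu)$ plus an affine function with slope at most 3 in absolute value. So $|\int\mu^3d\zeta|\le12M$ and $|u_3-u_4|\le25\gamma M$.

Suppose that $L(1)$ and $L(2)$ both lie strictly between $L(3)$ and $L(4)$. As $L$ has $p_c$-mean one, $u_3u_4<0$, so $|u_3|,|u_4|\le25\gamma M$. All probabilities in the model are within a factor 4 of each other, which gives $M\le100\gamma M$. Then $M=0$ and $u_3=u_4$, a contradiction.

Now put $\bar\varepsilon=(\varepsilon(3)+\varepsilon(4))/2$, $A=\varepsilon(1)-\bar\varepsilon$, $B=\varepsilon(2)-\bar\varepsilon$ and $d=\varepsilon(3)-\varepsilon(4)$. The claim just proven gives $\max(|A|,|B|)\ge|d|/2$. The mean $J(\mu)=\mathbb E^\mu[\varepsilon]$ satisfies

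$$8J'(\mu)=A+2B\mu+\gamma d(3\mu^2-1/2).$$

If $J'$ has two zeros in $[-1,1]$, Rolle's theorem gives $|B|\le3\gamma|d|$, and then $|A|\le8.5\gamma|d|$. This forces $A=B=d=0$, so $\varepsilon$ is constant and valid.

Otherwise $J$ has at most one critical point. Optimality and Jensen's inequality give $\mathbb E^Q[\varepsilon]\ge1\ge J(\Delta^\pm)$. So $J$ attains its maximum over $[\Delta^-,\Delta^+]$ at an interior point, and decreases away from that point on both sides. Hence $J\le1$ on the null. ∎

## C Proof of Theorem 3

Rescale so that $\sigma_1=1$. Put $Y=\sqrt n\bar X$ and $S=\sum_i(X_i-\bar X)^2$. For any $r\ge0$, let $\varepsilon_r$ denote the ratio (4), and write

$$\kappa=\frac{\delta}{1+r},\qquad a=\kappa\delta=\kappa^2(1+r),\qquad\beta=\frac{r}{2(1+r)},\qquad m=m(\kappa).$$

Then $\varepsilon_r$ is proportional to $e^{-\beta S}e^{-\beta Y^2}\operatorname{sech}(\kappa Y)$. This is even in $Y$ and non-increasing in $|Y|$. So for each $\sigma$, its mean over $|\mu|\ge\Delta$ is largest at $\mu=\Delta$.

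### C.1 The mean along the boundary

Put $s=\sigma^2/(1+2\beta\sigma^2)$, so that $\sigma^2=1+r$ corresponds to $s=1$. Define

$$\psi(z)=e^{-r\kappa z}\operatorname{sech}(a+\kappa z),\qquad H(s)=\mathbb E[\psi(\sqrt sZ)].$$

The substitution $z\mapsto z-\delta$ in the Gaussian integral gives, for polynomials $f$,

$$\mathbb E[f(Z)\psi(Z)]=e^{\kappa^2(r^2-1)/2}\,\mathbb E\big[f(Z-\delta)(1+\tanh\kappa Z)\big].$$

We use this with $f=1$ and $f=z^2-1$, together with Stein's identity $\mathbb E[Z\tanh\kappa Z]=\kappa m$. This yields

$$H(1)=e^{\kappa^2(r^2-1)/2},\qquad\frac{2H'(1)}{H(1)}=\delta^2-2\delta\kappa m=a(1+r-2m). \tag{9}$$

At $\mu=\Delta$, the variables $Y\sim\mathcal N(\delta,\sigma^2)$ and $S\sim\sigma^2\chi^2_{n-1}$ are independent. Integrating out $S$ and absorbing $e^{-\beta(Y-\delta)^2}$ into the density of $Y$ gives

$$\mathbb E^{\Delta,\sigma}[\varepsilon_r]=G(s):=\big(1+r(1-s)\big)^{n/2}\,\frac{H(s)}{H(1)}. \tag{10}$$

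Thus $G(1)=1$. By (9), $G'(1)=0$ if and only if

$$nr=a(1+r-2m), \tag{11}$$

which is equation (3).

We record two consequences of (11). If $m>1/2$, then $nr<ar$, so

$$a>n\ge2. \tag{12}$$

If $m\le1/2$, the bound $\operatorname{sech}^2z\ge e^{-z^2}$ gives $m\ge(1+2\kappa^2)^{-1/2}$. Hence $am\ge\kappa^2m\ge(1-m^2)/(2m)\ge3/4$. In both cases,

$$am>\log2. \tag{13}$$

### C.2 Proof of part (a)

Let $\delta\ge\delta_0$. The left side of (3) is at most the right side at $r=0$, and exceeds it at $r=\delta^2/n$. So a solution exists. Fix one, and define $\omega\ge0$ by $\kappa^2\omega^2=nr$. By (11),

$$\omega^2=(1+r)(1+r-2m)<(1+r)^2.$$

Put $C=H(1)e^{-\kappa^2\omega^2/2}$. Equation (9) gives $C=e^{-a(1-m)}$, so (13) yields

$$2e^{-a}<C<1. \tag{14}$$

Since $(1+r(1-s))^{n/2}\le e^{\kappa^2\omega^2(1-s)/2}$, validity follows from (10) once we show that

$$K(s):=H(s)-Ce^{\kappa^2\omega^2s/2}\le0\qquad\text{for all }s>0.$$

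By construction, $K(1)=K'(1)=0$. Symmetrizing in $Z$ gives $K(s)=\mathbb E[F(\kappa\sqrt s|Z|)]$, where $F(z)=N(z)/(\cosh2a+\cosh2z)$ and

$$
\begin{aligned}
N(z)={}&e^a\cosh((1+r)z)+e^{-a}\cosh((1-r)z)\\
&-C\cosh(2a)\cosh(\omega z)-\tfrac C2\cosh((2+\omega)z)-\tfrac C2\cosh((2-\omega)z).
\end{aligned}
$$

**Step 1: the signs of $N$.** Write $N(z)=\int\cosh(\lambda z)\,\zeta(d\lambda)$, where $\zeta$ is the signed measure on $[0,\infty)$ given by these five terms. Let $T(u)=\zeta((u,\infty))$. By (14):

- For $u<\omega$, we have $T(u)\le e^a+e^{-a}-C\cosh2a-C/2<0$. The same bound gives $N(0)<0$.
- For $\omega\le u<1+r$, we have $T(u)\ge e^a-C>0$.
- For $u\ge1+r$, only negative atoms remain, so $T(u)\le0$.

Moreover,

$$N(z)=N(0)+\sum_{j\ge1}\frac{z^{2j}}{(2j-1)!}\int_0^\infty T(u)\,u^{2j-1}\,du.$$

We use the variation diminishing theorem (Karlin, 1968, Chapter 5). It states that a totally positive kernel cannot increase the number of sign changes, and that it preserves the order of the signs when the number is unchanged. In particular, if a function never shows the signs $+,-,+$ in this order, then neither does its transform.

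The kernels $u^{2j-1}$ and $z^{2j}$ are totally positive. The function $T$ avoids $+,-,+$, and so the integrals above do too, as a sequence in $j$. Placing the negative term $N(0)$ in front does not create this pattern. Hence $N$, and therefore $F$, avoids $+,-,+$ on $(0,\infty)$.

**Step 2: the sign of $K$.** This step is the cut argument of Karlin and Novikoff (1963). Let $\Pi$ be the law of $\kappa|Z|$. The equalities $K(1)=K'(1)=0$ say that

$$\int F\,d\Pi=\int z^2F\,d\Pi=0. \tag{15}$$

As $F$ is continuous and $F(0)<0$, the set $\{F>0\}$ is non-empty. Let $z_1>0$ be its infimum and $z_2>z_1$ its supremum. By Step 1, $F\ge0$ on $(z_1,z_2)$ and $F\le0$ elsewhere. We have $z_2<\infty$, since otherwise $\int(z^2-z_1^2)F\,d\Pi>0$, contradicting (15).

The density of the law of $\kappa\sqrt s|Z|$ with respect to $\Pi$ is

$$\rho_s(z)=s^{-1/2}\exp\{(1-1/s)z^2/(2\kappa^2)\},$$

which is convex in $z^2$. Let $\ell$ be the affine function of $z^2$ that agrees with $\rho_s$ at $z_1$ and $z_2$. Then $F(\rho_s-\ell)\le0$ everywhere, so (15) gives

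$$K(s)=\int F(\rho_s-\ell)\,d\Pi\le0.$$

Hence $\varepsilon_r$ is valid.

**Step 3: optimality.** The denominator $p^*$ of $\varepsilon_r$ is a mixture of null densities. So every valid $\varepsilon$ satisfies $\mathbb E^Q[\varepsilon/\varepsilon_r]=\int\varepsilon p^*\le1$. By Jensen's inequality, $\varepsilon_r$ is the a.s. unique log-optimal e-value. Different values of $r$ give different ratios, so the solution of (3) is unique. ∎

### C.3 Proof of part (b)

Let $\delta<\delta_0$, and suppose that such a ratio is valid. By Step 3 it is the unique log-optimal e-value, so it is invariant under $x\mapsto-x$. Distinct Gaussian densities are linearly independent, so $c=1/2$ and $\tau_1=\tau_2=\tau$.

If $\tau<1$, the ratio contains the factor $e^{\beta'S}$ with $\beta'>0$. Since $n\ge2$, its mean is then infinite for large $\sigma$. Hence $\tau^2=1+r$ with $r\ge0$, and the ratio is $\varepsilon_r$.

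Validity means that $G$ has a maximum at the interior point $s=1$, so (11) holds. Since $\kappa\le\delta<\delta_0$, we have $m>1/2$, and (12) gives $\delta^2\ge a>2$. On the other hand, Stein's identity and the Cauchy–Schwarz inequality give

$$\frac{\delta_0}{2}=\mathbb E[Z\tanh\delta_0Z]\le\big(1-m(\delta_0)\big)^{1/2}=\frac1{\sqrt2}.$$

So $\delta^2<\delta_0^2\le2$, a contradiction. ∎
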